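# Counting hyperbolic components with one resultant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiwi and Rees found exact formulas for the numbers of type II and type IV hyperbolic components of quadratic rational maps. We give one short proof of both. The nonzero fixed point multipliers of the centres are zeros of a resultant $R(\mu)$, whose other zeros are roots of unity with explicit multiplicities. The holomorphic index formula then expresses the number of centres through $R'(1)/R(1)$, which we compute from a first-order differential identity.

## 1. Introduction

### 1.1. The Kiwi–Rees formulas

A *marked map* is a triple $(f,\omega_1,\omega_2)$, where $f$ is a quadratic rational map with critical points $\omega_1,\omega_2$. Let $\mathcal M$ be the space of Möbius conjugacy classes of marked maps. A hyperbolic component of $\mathcal M$ has *type II* if the critical points lie in different Fatou components of one periodic cycle of components. It has *type IV* if they lie in two different periodic cycles of Fatou components. Following [KR]:

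- $\eta_{\rm IV}(n,m)$ counts the type IV components in which the cycles containing $\omega_1$ and $\omega_2$ have periods dividing $n$ and $m$ respectively.
- $\eta_{\rm II}(m)$ and $\eta'_{\rm II}(m)$ count the type II components of period dividing $m$ and of period exactly $m$.
- $\eta_{\rm II}(m,j)$ counts the type II components of period at least $3$ and dividing $m$ in which $f^j$ sends the Fatou component of $\omega_1$ to that of $\omega_2$.

Let $\phi$ be Euler's function. For $q\ge2$ and $n\ge1$, let $r$ be the remainder of $n$ modulo $q$, and put

$$
\nu_q(n)=\frac{2^{n-1}-2^{r-1}}{2^q-1}+\begin{cases}\tfrac12&\text{if } r=0,\\ 0&\text{if } r\ne0.\end{cases}
$$

In particular, $\nu_q(n)=0$ for $q>n$.

**Theorem A** ([KR, Theorem 1.1]). *For $m\ge n\ge1$,*

$$
\begin{aligned}
\eta_{\rm IV}(n,m)={}&\frac{5\cdot2^{n+m-3}+2^{n-2}+2^{m-2}}3-\frac12\sum_{q=2}^n\phi(q)\nu_q(n)\nu_q(m)\\
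&-\eta_{\rm II}(\gcd(n,m))+\frac{(-1)^n+(-1)^m+(-1)^{n+m}}6 .
\end{aligned}
$$

*In particular,*

$$
\eta_{\rm IV}(n,m)=\Big(\frac53\,2^{n-3}+\frac1{12}-\frac14\sum_{q=2}^n\frac{\phi(q)\nu_q(n)}{2^q-1}\Big)2^m+E_n(m),
$$

*where $|E_n(m)|\le2^n+2^{2\gcd(n,m)}$.*

**Theorem B** ([KR, Theorem 1.2] and its refinement there). *For $m\ge3$, $1\le j<m$ and $k=m-j$,*

$$
\begin{aligned}
\eta_{\rm II}(m,j)={}&\frac7{36}2^m-\frac{2^j+2^k}{12}-(-1)^m\frac{(-2)^j+(-2)^k}{36}-\frac14-\frac5{36}(-1)^m\\
&+\frac{(-1)^j+(-1)^k}{12}-\frac12\sum_{q\ge3}\phi(q)\nu_q(j)\nu_q(k).
\end{aligned}
$$

*Consequently,*

$$
\begin{aligned}
\sum_{d\mid m,\ d\ge3}\frac md\,\eta'_{\rm II}(d)={}&\frac7{36}m2^m-\frac{37}{108}2^m-\frac m4-(-1)^m\frac5{36}m+\frac12+(-1)^m\frac5{54}\\
&-\frac12\sum_{3\le q\le j\le m-q}\phi(q)\nu_q(j)\nu_q(m-j).
\end{aligned}
$$

We obtain both theorems from one statement. For $n,m\ge1$, define subsets of $\mathcal M$ by

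$$
\begin{aligned}
S^{+}(n,m)&=\{f^n(\omega_1)=\omega_1,\ f^m(\omega_2)=\omega_2\},\\
S^{-}(n,m)&=\{f^n(\omega_1)=\omega_2,\ f^m(\omega_2)=\omega_1\}.
\end{aligned}
$$

**Theorem C.** *Let $n,m\ge1$, $\epsilon=\pm1$, $N=2^{n-1}$ and $M=2^{m-1}$. Put $\delta=1$ if $(-1)^n=(-1)^m=\epsilon$, and $\delta=0$ otherwise. Then*

$$
\#S^\epsilon(n,m)=\frac{5NM+\epsilon(N+M)-1}6+\frac23\,\delta-\frac12\sum_{q\ge2}\phi(q)\nu_q(n)\nu_q(m).
$$

### 1.2. Previous work and what is new

To my knowledge, the only previous proof of Theorems A and B is the one in [KR]. Later applications, such as [GOV] and [K], quote the formulas from there.

That proof applies Bézout's theorem to a compactification of the family $1+c/z+d/z^2$. It needs the degrees of four families of curves, and a separate chart for low periods. Transversality comes from the parametrisation of hyperbolic components. The main difficulty is the intersection numbers at infinity. For type IV they come from Stimson's theorem, whose proof there uses limbs of the Mandelbrot set and a theorem of Petersen. For type II they come from the parametrisation of the type I component and a long analysis of Koenigs coordinates.

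The formulas are due to Kiwi and Rees, and Theorem C is a uniform way of writing them. The proof is new in three respects.

1. The index formula and the value $R'(1)/R(1)$ replace Bézout's theorem. We never need the degree of $R$.
2. The multiplicities at infinity are read off from a product formula, (2) below. No quasiconformal surgery, external rays or linearising coordinates are needed for them.
3. Both types and all periods are treated together in one chart. The two types differ only by the sign $\epsilon$.

Several ideas are borrowed, and each is proved here in the form needed. The normal form is classical [M1]. Its critical orbit recursion, including the behaviour at infinity for fixed multiplier, is studied in [DWY]. The parabolic limit in Lemma 3, and the use of half-planes to separate tangents, come from [S] and [KR]; see also [E]. Lemma 4 is a known case of Thurston transversality. Its proof specialises the argument of [LSvS], which goes back to Thurston, Tsujii, Epstein and Levin. The reduction modulo $2$ in Section 5 is Gleason's [DH, Exposé XIX].

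### 1.3. What is quoted

As in [KR], we pass from components to maps by Rees's theorem [R]: *every component of type II or IV contains exactly one class whose two critical points are periodic*, called its centre. Conversely, every class with two periodic critical points is such a centre. This is used only in Section 6.

The proof of Theorem C uses three textbook facts.

**(F1)** If no fixed point of a rational map of degree at least $2$ has multiplier $1$, then $\sum_x1/(1-\mu_x)=1$. Here $x$ runs over the fixed points and $\mu_x$ is the multiplier [M2, §12].

**(F2)** If two plane curve germs have no common tangent, their intersection number is the product of their multiplicities [F, §3.3].

**(F3)** Let $P,Q$ be binary forms with coefficients in $\mathbb C[\mu]$, defining curves in $\mathbb C\times\mathbb P^1$. Suppose the curves have finitely many common points on the fibre $\mu=\mu_0$. Then the sum of their intersection numbers on that fibre is the order of $\operatorname{Res}(P,Q)$ at $\mu_0$.

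To see (F3), note that one of the forms, say $P$, does not vanish identically on the fibre. Choose a coordinate $a$ on $\mathbb P^1$ in which its leading coefficient is a unit of the local ring $\mathcal O$ at $\mu_0$. Up to a unit, the resultant is the determinant of multiplication by $Q$ on the free module $\mathcal O[a]/(P)$. Its order is therefore $\dim_{\mathbb C}\mathcal O[a]/(P,Q)$.

## 2. The resultant

Fix $n,m,\epsilon$. For $(\mu,a)\in\mathbb C^*\times\mathbb C$, let

$$
f_{\mu,a}(z)=\frac1\mu\Big(z+\frac1z+a\Big).
$$

Its critical points are $\omega_1=1$ and $\omega_2=-1$, and $\infty$ is a fixed point of multiplier $\mu$.

Conversely, take a marked map with a noncritical fixed point $x$. A unique Möbius map sends $(\omega_1,\omega_2,x)$ to $(1,-1,\infty)$. The deck involution of the conjugated map fixes $\pm1$, so it is $z\mapsto 1/z$. The map is thus a Möbius function of $z+1/z$, and an affine one because $\infty$ is fixed. So *the pairs $(\mu,a)$ correspond bijectively to conjugacy classes of marked maps with a chosen noncritical fixed point.*

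Write $z_k=f_{\mu,a}^k(1)=u_k/v_k$, with polynomials in $\mu,a$ given by

$$
u_0=v_0=1,\qquad u_{k+1}=u_k^2+au_kv_k+v_k^2,\qquad v_{k+1}=\mu u_kv_k.
$$

For $\mu\neq0$, induction shows that $u_k$ and $v_k$ never vanish together. Put

$$
P_k=u_k-\epsilon v_k,\qquad P(\mu,a)=P_n(\mu,a),\qquad Q(\mu,a)=P_m(\mu,-a).
$$

For $\mu\ne0$, the equation $P=0$ means $f_{\mu,a}^n(1)=\epsilon$. Since $f_{\mu,-a}(-z)=-f_{\mu,a}(z)$, the equation $Q=0$ means $f_{\mu,a}^m(-1)=-\epsilon$. Hence

$$
Z=\{(\mu,a)\in\mathbb C^*\times\mathbb C:\ P=Q=0\}
$$

parametrises the members of $S^\epsilon(n,m)$ with a chosen noncritical fixed point.

Set $e_k=2^{n-1-k}$ for $1\le k<n$, and $e_n=1$. Summing geometric series gives

$$
\sum_{k=1}^n e_k=N,\qquad \sum_{1\le k\le n,\ q\mid k}e_k=\nu_q(n).\tag{1}
$$

From $v_{k+1}=\mu z_kv_k^2$ and $P_n=(z_n-\epsilon)v_n$ we get

$$
P_n=\mu^{2^n-1}(z_n-\epsilon)\prod_{k=1}^{n-1}z_k^{e_k}.\tag{2}
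$$

Iterating the definition of $f_{\mu,a}$ gives

$$
z_{k+r}=\mu^{-r}z_k+\sigma_r(\mu)\,a+\sum_{i=0}^{r-1}\frac{\mu^{i-r}}{z_{k+i}},\qquad \sigma_r(\mu)=\mu^{-1}+\dots+\mu^{-r}.\tag{3}
$$

The zeros of $\sigma_r$ in $\mathbb C^*$ are the $r$-th roots of unity other than $1$, and they are simple. For generic fixed $\mu$, (3) shows inductively that $z_k\sim\sigma_k(\mu)a$ as $a\to\infty$, for $k\geq 1$. By (2), $P_n$ has degree $N$ in $a$, with leading coefficient

$$
L_n(\mu)=\mu^{2^n-1}\prod_{k=1}^n\sigma_k(\mu)^{e_k}.\tag{4}
$$

Likewise $Q$ has degree $M$ in $a$. Define

$$
R(\mu)=\operatorname{Res}_a(P,Q)\in\mathbb C[\mu].
$$

Since $L_n(1)\ne0$, the polynomial $P_n(1,\cdot)$ has $N$ roots $\alpha_1,\dots,\alpha_N$, listed with multiplicity. Similarly, let $\beta_1,\dots,\beta_M$ be the roots of $P_m(1,\cdot)$.

**Lemma 1.** *If $\operatorname{Re}s\ge0$ and $k\ge1$, then $f_{1,s}^k(1)$ is finite and has real part greater than $1$. Consequently all $\alpha_i$ and $\beta_j$ have negative real part, and $R(1)\neq0$.*

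*Proof.* If $\operatorname{Re}z>0$, then $\operatorname{Re}(z+1/z+s)>\operatorname{Re}z$. This proves the first claim, and shows that $f_{1,s}^k(1)\ne\epsilon$. So the roots $\alpha_i$ of $P(1,\cdot)$ lie in the open left half-plane, and the roots $-\beta_j$ of $Q(1,\cdot)$ lie in the open right half-plane. ∎

## 3. The logarithmic derivative at $\mu=1$

**Lemma 2.** $\displaystyle \frac{R'(1)}{R(1)}=\frac{5NM-(3+2\epsilon)(N+M)-1}{6}.$

*Proof.* Consider the derivation

$$
D=-2a\,\partial_\mu+(3-a^2)\,\partial_a .
$$

(It arises as follows. At $\mu=1$ the fixed point $\infty$ is multiple, and conjugation by the flow of $(z^2-1)\partial_z$ preserves the normal form to first order. The resulting motion of the parameters is $D$.)

We claim that on the line $\mu=1$, as rational functions of $a$,

$$
Dz_k=z_k^2-1,\qquad \frac{Dv_k}{v_k}=2^k-(2^k-1)a-z_k.
$$

Both identities hold for $k=0$. Differentiate $\mu z_{k+1}=z_k+1/z_k+a$ and $v_{k+1}=\mu z_kv_k^2$, then set $\mu=1$. The inductive hypothesis gives

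$$
\begin{aligned}
Dz_{k+1}&=(z_k-1/z_k)^2+3-a^2+2az_{k+1}\\
&=(z_{k+1}-a)^2-1-a^2+2az_{k+1}=z_{k+1}^2-1,\\[4pt]
\frac{Dv_{k+1}}{v_{k+1}}&=-2a+(z_k-1/z_k)+2\big(2^k-(2^k-1)a-z_k\big)\\
&=2^{k+1}-(2^{k+1}-1)a-z_{k+1}.
\end{aligned}
$$

This proves the claim.

Now $P_n=(z_n-\epsilon)v_n$ and $z_n^2-1=(z_n-\epsilon)(z_n+\epsilon)$. So $DP_n/P_n=2N+\epsilon-(2N-1)a$ on $\mu=1$. That is,

$$
-2a\,\frac{\partial_\mu P_n}{P_n}(1,a)+\sum_i\frac{3-a^2}{a-\alpha_i}=2N+\epsilon-(2N-1)a .\tag{5}
$$

By Lemma 1 we may put $a=0$, which gives

$$
\sum_i\frac3{\alpha_i}=-(2N+\epsilon).\tag{6}
$$

Use (6) to eliminate $2N+\epsilon$ from (5), and divide by $-2a$:

$$
\frac{\partial_\mu P_n}{P_n}(1,a)=N-\frac12-\frac12\sum_i\frac{a-3/\alpha_i}{a-\alpha_i}.\tag{7}
$$

The same formulas hold with $m,M,\beta_j$ in place of $n,N,\alpha_i$.

When one argument of a resultant is held fixed, the resultant is a constant times the product of the values of the other argument at the roots of the fixed one. Differentiating in each argument in turn, and using (7), we find

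$$
\begin{aligned}
\frac{R'(1)}{R(1)}
&=\sum_j\frac{\partial_\mu P_n}{P_n}(1,-\beta_j)+\sum_i\frac{\partial_\mu P_m}{P_m}(1,-\alpha_i)\\
&=2NM-\frac{N+M}2-\frac12\sum_{i,j}\frac{\beta_j+3/\alpha_i+\alpha_i+3/\beta_j}{\alpha_i+\beta_j}\\
&=2NM-\frac{N+M}2-\frac12\sum_{i,j}\Big(1+\frac3{\alpha_i\beta_j}\Big).
\end{aligned}
$$

By (6), the last sum is $NM+(2N+\epsilon)(2M+\epsilon)/3$. The lemma follows. ∎

## 4. The zeros of the resultant

Extend the curves $P=0$ and $Q=0$ to $\mathbb C\times\mathbb P^1$, using the equations $t^NP=0$ and $t^MQ=0$ in the coordinate $t=1/a$.

At $\mu=0$ the recursion gives $P=(2+a)^N$ and $Q=(2-a)^M$, so the curves do not meet on that fibre. By (4), every common point outside $Z$ therefore has the form $(\zeta,\infty)$, where $\zeta\ne1$ is a root of unity.

**Lemma 3.** *If $\zeta$ is a primitive $q$-th root of unity with $q\ge2$, the intersection number of the two curves at $(\zeta,\infty)$ is $\nu_q(n)\nu_q(m)$.*

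*Proof.* The functions $t$ and $\sigma=\sigma_q(\mu)$ are local coordinates centred at this point. Fix $s$ with $\operatorname{Re}s\ge0$, and let $t\to0$ along the line $\sigma=st$. On this line, $\sigma_q(\mu)a=s$.

Suppose that $z_k\to w\in\mathbb C^*$. Applying (3) for $r=1,\dots,q$ in turn gives

$$
tz_{k+r}\to\sigma_r(\zeta)\neq0\quad(0<r<q),\qquad z_{k+q}\to w+s+\frac1w=f_{1,s}(w).
$$

Start from $z_0=1$ and use Lemma 1. For $j\ge1$ we get $z_{jq}\to f_{1,s}^j(1)\notin\{0,\pm1,\infty\}$. For $q\nmid k$, the product $tz_k$ has a finite nonzero limit. By (1) and (2),

$$
t^NP=\mu^{2^n-1}\;t(z_n-\epsilon)\prod_{k=1}^{n-1}(tz_k)^{e_k}
$$

therefore vanishes along our line to order exactly $\sum_{q\mid k}e_k=\nu_q(n)$. On the line $t=0$ it restricts to $L_n(\mu)$, which vanishes to the same order by (4).

The order of an equation along a line through a point equals its multiplicity at the point, except on the finitely many tangent lines, where it is larger. So the first curve has multiplicity $\nu_q(n)$, and all its tangents are lines $\sigma=st$ with $\operatorname{Re}s<0$.

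Replacing $a$ by $-a$ replaces $s$ by $-s$. So the second curve has multiplicity $\nu_q(m)$, and all its tangents have $\operatorname{Re}s>0$. Now apply (F2). ∎

**Lemma 4.** *At every point of $Z$ the intersection number is $1$.*

*Proof.* Write $f=f_{\mu,a}$, $z_k=f^k(1)$ and $y_k=f^k(-1)$. At the given point $z_n=\epsilon$ and $y_m=-\epsilon$, so both orbits avoid the fixed point $\infty$. Locally, $P$ and $Q$ are unit multiples of $z_n-\epsilon$ and $y_m+\epsilon$. We must therefore show that $dz_n$ and $dy_m$ are linearly independent.

Suppose that $A\,dz_n+B\,dy_m=0$ with $(A,B)\ne(0,0)$. Put $A_k=A\,(f^{n-k})'(z_k)$ and $B_k=B\,(f^{m-k})'(y_k)$. By the chain rule, the relation reads

$$
\sum_{k=1}^nA_k(da-z_k\,d\mu)+\sum_{k=1}^mB_k(da-y_k\,d\mu)=0 .
$$

This says exactly that the rational function

$$
\psi(z)=\sum_{k=1}^n\frac{A_k}{z-z_k}+\sum_{k=1}^m\frac{B_k}{z-y_k}
$$

is $O(z^{-3})$ at infinity. If $k<n$ and $z_k$ is critical, then $A_k=0$, and similarly for $B_k$. So the residues of $\psi$ at $\epsilon$ and $-\epsilon$ are $A$ and $B$. In particular, *$\psi$ has a pole at a critical point.*

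A rational function is area-integrable on $\mathbb C$ if and only if its poles are simple and it is $O(z^{-3})$ at infinity. Thus $\psi$ is integrable. So is the rational function

$$
\psi_*(z)=\sum_{f(w)=z}\frac{\psi(w)}{f'(w)^2},
$$

because the triangle inequality and a change of variables give

$$
\int_{\mathbb C}|\psi_*|\ \le\ \int_{\mathbb C}\ \sum_{f(w)=z}\frac{|\psi(w)|}{|f'(w)|^2}\ =\ \int_{\mathbb C}|\psi|.\tag{8}
$$

Let $z\in\mathbb C$ not be a critical value. The residue of $\psi_*$ at $z$ is $\sum_{f(w)=z}(\operatorname{res}_w\psi)/f'(w)$. The first orbit contributes

$$
\sum_{1\le k\le n,\ f(z_k)=z}\frac{A_k}{f'(z_k)}=\sum_{1\le k\le n,\ z_k=z}A_k .
$$

Indeed, $A_k=f'(z_k)A_{k+1}$ for $k<n$. The index $k=n$ does not occur on the left, nor $k=1$ on the right, since $f(z_n)$ and $z_1$ are critical values. The same holds for the second orbit, so $\psi_*$ and $\psi$ have the same residue at $z$.

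Hence $\psi_*-\psi$ has at most two poles, both simple, and is $O(z^{-3})$. It is therefore zero, and equality holds in (8). The first two integrands in (8) then agree almost everywhere, so

$$
|\psi(w)|\le|f'(w)|^2\,|\psi(f(w))|\qquad\text{for almost all }w .
$$

The right side is bounded near each critical point, because $(f')^2$ has a double zero there and $\psi\circ f$ has at most a double pole. This contradicts the pole found above. ∎

## 5. Proof of Theorem C

By Lemmas 3 and 4, all common points of the two curves are isolated. They lie on finitely many compact fibres, since $R(1)\ne0$. So $Z$ is finite, and (F3) gives all zeros of $R$ with their multiplicities.

The number $R'(1)/R(1)$ is the sum of $1/(1-\mu)$ over these zeros. Since $\frac1{1-\zeta}+\frac1{1-\zeta^{-1}}=1$, the sum of $1/(1-\zeta)$ over the primitive $q$-th roots of unity is $\phi(q)/2$. Therefore

$$
\frac{R'(1)}{R(1)}=\sum_{(\mu,a)\in Z}\frac1{1-\mu}+\frac12\sum_{q\ge2}\phi(q)\nu_q(n)\nu_q(m).\tag{9}
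$$

Write $S=S^\epsilon(n,m)$. A quadratic map has three fixed points counted with multiplicity. The critical ones are simple and there are at most two of them, so some fixed point is noncritical. Thus the forgetful map $Z\to S$ is onto, and $S$ is finite. No member of $S$ has a fixed point of multiplier $1$, because $R(1)\ne0$.

For $f\in S$, let $G_f$ be the group of Möbius maps that commute with $f$ and fix both critical points. Let $c(f)$ be the number of fixed critical points. The group $G_f$ acts freely on the noncritical fixed points, since a Möbius map with three fixed points is the identity. Its orbits are the points of $Z$ above $f$. Each fixed critical point contributes $1$ to the sum in (F1), so

$$
\sum_{(\mu,a)\in Z}\frac1{1-\mu}=\sum_{f\in S}\frac{1-c(f)}{|G_f|}.\tag{10}
$$

*Symmetries.* An element of $G_f$ also fixes the two critical values. If it is not the identity, these must be the critical points, so $f$ is conjugate to $z^2$ or $z^{-2}$. For these maps $G_f$ has order $1$ and $3$ respectively. The map $z^{-2}$ gives a single point of $\mathcal M$, with $c(f)=0$. It belongs to $S$ exactly when $\delta=1$.

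*Fixed critical points.* There are none if $\epsilon=-1$. If $\epsilon=1$, the members of $S$ that fix $\omega_1$ correspond bijectively to the polynomials $z^2+b$ for which $0$ has period dividing $m$. The $m$-th iterate of $0$ is a monic polynomial in $\mathbb Z[b]$ of degree $M$, whose derivative is $1$ modulo $2$. Its discriminant is odd, so it has $M$ distinct roots. Likewise, $N$ members of $S$ fix $\omega_2$.

The right side of (10) is therefore

$$
\#S-\frac23\,\delta-\frac{1+\epsilon}2\,(N+M).
$$

Substituting this and Lemma 2 into (9) proves Theorem C. ∎

**Example.** For $n=m=2$ and $\epsilon=1$,

$$
R(\mu)=4(1+\mu)(4-\mu^2)(4+2\mu-\mu^2)^2,\qquad R'(1)/R(1)=-1/6 .
$$

The zeros $2$ and $-2$ come from $z^2$ and $z^{-2}$. The double zeros $1\pm\sqrt5$ come from the two markings of $z^2-1$. The zero $-1$ comes from Lemma 3. Theorem C gives $\#S^+(2,2)=4$.

## 6. Theorems A and B

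**Proof of Theorem A.** The set $S^+(n,m)$ consists of the type IV centres with periods dividing $n$ and $m$, together with the type II centres of period dividing $g=\gcd(n,m)$. So

$$
\eta_{\rm IV}(n,m)=\#S^+(n,m)-\eta_{\rm II}(g).
$$

Theorem C, with $4\delta=(1+(-1)^n)(1+(-1)^m)$, now gives the first formula. It follows that

$$
\begin{aligned}
E_n(m)+\eta_{\rm II}(g)={}&\frac{2^n}{12}+\frac{(-1)^n+(-1)^m+(-1)^{n+m}}6\\
&-\frac12\sum_{q=2}^n\phi(q)\nu_q(n)\Big(\nu_q(m)-\frac{2^{m-1}}{2^q-1}\Big).
\end{aligned}
$$

The last bracket has absolute value at most $1/2$. By (1) and the identity $\sum_{q\mid k}\phi(q)=k$,

$$
\sum_{q\ge2}\phi(q)\nu_q(n)=\sum_{k=1}^n(k-1)e_k=2^{n-1}-1.
$$

Hence $|E_n(m)+\eta_{\rm II}(g)|\le 2^n/12+1/2+2^n/8\le2^n$. Finally, Theorem C gives

$$
\eta_{\rm II}(g)\le\#S^+(g,g)\le\frac{5\cdot4^{g-1}+2^g+3}6\le4^g .
$$

This proves the bound on $E_n(m)$. ∎

**Proof of Theorem B.** With $k=m-j$, the set $S^-(j,k)$ consists of the type II centres of period dividing $m$ with $f^j(\omega_1)=\omega_2$. The only type II centre of period less than $3$ is $z^{-2}$. So

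$$
\eta_{\rm II}(m,j)=\#S^-(j,k)-\delta,\qquad 4\delta=(1-(-1)^j)(1-(-1)^k).
$$

Apply Theorem C, and separate the term $q=2$ using $\nu_2(j)=(2^j+2(-1)^j)/6$:

$$
\begin{aligned}
\eta_{\rm II}(m,j)={}&\frac5{24}2^m-\frac{2^j+2^k}{12}-\frac16-\frac\delta3-\frac{(2^j+2(-1)^j)(2^k+2(-1)^k)}{72}\\
&-\frac12\sum_{q\ge3}\phi(q)\nu_q(j)\nu_q(k).
\end{aligned}
$$

Expanding gives the first formula.

Now sum that formula over $1\le j<m$. On the left, a centre of exact period $d\ge3$ dividing $m$ is counted $m/d$ times. On the right, the product $\nu_q(j)\nu_q(m-j)$ vanishes unless $q\le j\le m-q$. The remaining terms are constant or geometric in $j$, and add up to

$$
\frac{7(m-1)}{36}2^m-\frac{2^m-2}6+\frac{2^m+2(-1)^m}{54}-(m-1)\Big(\frac14+\frac5{36}(-1)^m\Big)-\frac{1+(-1)^m}{12}.
$$

Collecting terms gives the second formula. ∎

## References

[DH] A. Douady and J. H. Hubbard, *Étude dynamique des polynômes complexes*, Publ. Math. d'Orsay, 1984–85.

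[DWY] L. DeMarco, X. Wang and H. Ye, *Bifurcation measures and quadratic rational maps*, Proc. London Math. Soc. 111 (2015); arXiv:1404.7417.

[E] A. Epstein, *Bounded hyperbolic components of quadratic rational maps*, Ergodic Theory Dynam. Systems 20 (2000); arXiv:math/9709225.

[F] W. Fulton, *Algebraic Curves*, Benjamin, 1969.

[GOV] T. Gauthier, Y. Okuyama and G. Vigny, *Hyperbolic components of rational maps: quantitative equidistribution and counting*, Comment. Math. Helv. 94 (2019); arXiv:1705.05276.

[K] J. Kiwi, *Asymptotics of transversality in periodic curves of quadratic rational maps*, arXiv:2501.13738.

[KR] J. Kiwi and M. Rees, *Counting hyperbolic components*, J. London Math. Soc. 88 (2013); arXiv:1003.6104.

[LSvS] G. Levin, W. Shen and S. van Strien, *Transversality for critical relations of families of rational maps: an elementary proof*, in *New Trends in One-Dimensional Dynamics*, Springer Proc. Math. Stat. 285 (2019), 201–220; arXiv:1702.02582.

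[M1] J. Milnor, *Geometry and dynamics of quadratic rational maps*, Experiment. Math. 2 (1993), 37–83.

[M2] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.

[R] M. Rees, *Components of degree two hyperbolic rational maps*, Invent. Math. 100 (1990), 357–382.

[S] J. Stimson, *Degree two rational maps with a periodic critical point*, PhD thesis, University of Liverpool, 1993.
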